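# Choosing Preimages by Local Rules: the Equal-Entropy Subcover Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a factor map from a shift of finite type $X$ onto a sofic shift $Y$. In one dimension, $X$ always contains a sofic shift $W$ that is still mapped onto $Y$ and has the same entropy as $Y$. Whether this holds over $\mathbb Z^d$ for $d\ge2$ is the equal-entropy subcover problem from Boyle's list of open problems in symbolic dynamics. We show that the answer is negative for every $d\ge 2$, even when $X$ is a full shift. Specifically, we exhibit a sliding-block code for which every sofic subshift with full image has entropy strictly larger than that of the image. We then determine the scope of the one-dimensional theorem among infinite, finitely generated, amenable groups: it holds if and only if the group is virtually cyclic.

**Index Terms:** Amenable group, entropy, factor map, multidimensional constrained system, sofic shift, subcover.

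## I. Introduction

Many constrained systems are specified through hidden labels: an array is legal if it can be labeled in accordance with certain local rules. A legal array usually has many labelings, so the labeled system has more entropy than the system of interest. In this paper, we ask whether this surplus can always be removed by further local rules, without losing any legal array.

### A. Background on Subcovers

Let $X$ be a shift of finite type (SFT) over $\mathbb Z^d$, and let $\pi:X\to Y$ be a factor map. A *subcover* of $\pi$ is a subshift $W\subseteq X$ with $\pi(W)=Y$. Every subcover satisfies $h(W)\ge h(Y)$, where $h$ denotes topological entropy. For $d=1$, the work of Marcus, Petersen, and Williams [12] provides a *sofic* subcover with $h(W)=h(Y)$. The corresponding question in higher dimensions is recorded in Boyle's survey [2].

**Problem.** For $d\ge2$, does every factor map from a $\mathbb Z^d$ SFT onto a sofic shift $Y$ have a sofic subcover of entropy $h(Y)$?

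Since $W$ need only be sofic, the rules that select preimages may use hidden labels of their own. The alphabet of these labels can be as large as we please, and their entropy is not counted in $h(W)$.

### B. Related Results and Techniques

The closest results in higher dimensions are approximate. Desai [4] proved that every $\mathbb Z^d$ sofic shift has SFT covers whose entropy is arbitrarily close to its own. Bland, McGoff, and Pavlov [1] extended this to countable amenable groups. Covers of exactly equal entropy were recently obtained in [3] for a large class of substitution-based shifts.

Our main tool is the classical cut-and-paste argument: two labelings that agree on the boundary of a region can be exchanged inside it. This argument shows that recognizable picture languages are not closed under complement [5], and it underlies the non-soficity criteria of [7], [13]. Its connection with nondeterministic communication complexity is developed in [6]. We use the standard fact from that subject [9] that inequality of two strings has short certificates, while equality does not.

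### C. Subcovers over $\mathbb Z^d$

We will show in Section III that the answer to the Problem is negative for all $d\ge2$. The idea is as follows. Consider $m$ pairs of strings, subject to the constraint that *at most one pair is equal*. This can be verified with hidden labels, by exempting one pair and certifying that each of the others is unequal. The labels reveal which pair was exempted.

A subcover must allow the exempt pair to be equal. If the subcover is sofic and the strings are long, cut-and-paste forces it to allow many unequal pairs in the exempt position as well. The resulting labeled patterns are counted separately for each of the $m$ positions. For suitably large $m$, they outnumber all the unlabeled patterns that satisfy the constraint.

### D. Subcovers over Amenable Groups

The Problem makes sense over any amenable group. Our argument uses the geometry of the group only through a wiring pattern that we call a *crossbar*. In Section IV, we construct suitable crossbars in every finitely generated amenable group that is not virtually cyclic. This leads to a complete answer for infinite, finitely generated, amenable groups.

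**Remark.** The Problem is different from Weiss's question of whether every sofic shift has *some* SFT cover of equal entropy (see [2], [3]). There the cover may be chosen freely, but must be of finite type. Here the cover is given, and the subsystem need only be sofic. We make no claim about Weiss's question.

## II. Definitions and Preliminary Results

In this section, we fix notation, define the map that serves as our counterexample, and record what can be achieved when soficity or exactness is given up. We write $[n]=\{1,\dots,n\}$. All logarithms are to base $2$.

Throughout, $G$ is an infinite amenable group with a finite symmetric generating set $S$, where $1\notin S$ and $\Delta=|S|$. Elements of $G$ are called *sites*. Adjacency, distance, and connectedness refer to the Cayley graph with edges $\{v,vs\}$, $s\in S$. For $\mathbb Z^d$, we use the standard generators.

Given a finite set $T\subset G$, let $e(T)$ be the number of edges with exactly one end in $T$. Let $\partial T$ be the set of sites of $T$ that have a neighbor outside $T$, so that $|\partial T|\le e(T)$. If $g=s_1\cdots s_L$ with $s_i\in S$, then

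$$
|\{v\in T: vg\notin T\}|\le L\,e(T). \tag{1}
$$

Indeed, for each such $v$, one of the $L$ sites $vs_1\cdots s_{i-1}$ lies in $\partial T$.

The group acts on configurations by $(g\cdot x)_v=x_{g^{-1}v}$. For a subshift $V$, let $V(\Lambda)$ be the set of restrictions of its points to $\Lambda$. Fix finite sets $\Lambda_n$ with $e(\Lambda_n)/|\Lambda_n|\to0$. The *entropy* of $V$ is

$$
h(V)=\lim_{n\to\infty}\frac{\log|V(\Lambda_n)|}{|\Lambda_n|}.
$$

This limit exists, is independent of the sets $\Lambda_n$, and does not increase under factor maps [8].

A *sofic shift* is a factor of an SFT. A *nearest-neighbor* SFT is one defined by listing, for each $s\in S$, the allowed pairs $(z_v,z_{vs})$. By the usual higher-block recoding, every sofic shift is the image of a nearest-neighbor SFT under a symbol-by-symbol map. If this SFT has $q$ symbols, we call it a *presentation of size $q$*.

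**Lemma 1.** *Let $z,z'$ be points of a nearest-neighbor SFT that agree on $\partial T$. Then the configuration equal to $z$ on $T$ and to $z'$ elsewhere also belongs to this SFT.*

*Proof.* On an edge inside $T$, the new configuration agrees with $z$. On every other edge, it agrees with $z'$. ∎

Fix an integer $\kappa\ge2$, and let $Q=\{0,1\}^{\kappa+2}$. A *check* is a subset of $Q^{S\cup\{1\}}$. Let $\mathcal R$ be the finite set of all checks, and let $\top=Q^{S\cup\{1\}}$ be the trivial check. A *coloring* $c\in Q^G$ *satisfies* the check $R$ at $v$ if $(c_{vs})_{s\in S\cup\{1\}}\in R$. It satisfies a pattern of checks if it satisfies each check at the site where that check is placed.

**Definition 1.** Let $X_\kappa$ be the full shift $(\mathcal R\times Q)^G$, and let $Y_\kappa$ be the set of all $y\in\mathcal R^G$ that are satisfied by some coloring. The *checking map* $\pi_\kappa:X_\kappa\to Y_\kappa$ is given by

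$$
\pi_\kappa(r,c)_v=\begin{cases} r_v&\text{if $c$ satisfies $r_v$ at $v$,}\\ \top&\text{otherwise.}\end{cases}
$$

This is a sliding-block code, and $c$ always satisfies $\pi_\kappa(r,c)$. It is onto, since $\pi_\kappa(y,c)=y$ whenever $c$ satisfies $y$. Thus $Y_\kappa$ is a sofic shift.

**Definition 2.** A *crossbar of load $\kappa$ with $N$ crossings* consists of a finite set $T\subset G$ and a finite family of finite connected sets, called *wires*, such that no site lies in more than $\kappa$ wires. In addition, each crossing $p\in[N]$ is assigned a pair of distinct wires and two sites

$$
u_p\in T,\qquad u'_p\notin T,
$$

each of which lies in both of these wires. Different crossings must have different unordered pairs of wires, and the $2N$ sites $u_p,u'_p$ must be distinct.

The next proposition uses the familiar device of keeping a single filling for each boundary and image (cf. [4], [12]). We include the proof because the case $d=1$ is needed in Section IV.

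**Proposition 2.** *Let $\pi:X\to Y$ be a factor map, where $X$ is a $\mathbb Z^d$ SFT. Then $\pi$ has SFT subcovers $W_1\supseteq W_2\supseteq\cdots$ with $h(W_n)\to h(Y)$. Their intersection $W_\infty$ is a subcover of entropy $h(Y)$, defined by a decidable set of forbidden patterns. If $d=1$, then $W_\infty$ is sofic.*

*Proof.* After recoding, $X$ is a nearest-neighbor SFT and $\pi$ acts symbol by symbol. Order the alphabet, and compare patterns on a box lexicographically, reading the sites in the lexicographic order of $\mathbb Z^d$. Call a pattern on a box $\Lambda$ *reducible* if some smaller pattern on $\Lambda$ obeys the rules of $X$, agrees with it on $\partial\Lambda$, and has the same image. Let $W_n$ consist of the points of $X$ with no reducible pattern on a box whose sides are at most $n$.

Given $x\in X$ and a box $\Lambda$, consider the points of $X$ that have image $\pi(x)$ and agree with $x$ outside $\Lambda$. The one that is least on $\Lambda$ has no reducible pattern inside $\Lambda$. Letting $\Lambda$ increase to $\mathbb Z^d$ and taking a limit point, we obtain a preimage of $\pi(x)$ in $W_\infty$.

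A pattern of $W_n$ on $[n]^d$ is determined by its image and its boundary symbols. Hence, by submultiplicativity of pattern counts,

$$
h(Y)\le h(W_\infty)\le h(W_n)\le \frac{\log|Y([n]^d)|}{n^d}+O(1/n),
$$

and the right-hand side tends to $h(Y)$.

If $d=1$, a finite automaton can guess the smaller word and verify the conditions above. The reducible words therefore form a regular language. A one-dimensional subshift with a regular set of forbidden words is sofic (see [11], [15]). ∎

## III. Subcovers over $\mathbb Z^d$

We first show that crossbars with many crossings and a short boundary rule out sofic subcovers of equal entropy. This step is carried out for a general group $G$, since it will be used again in Section IV. We then exhibit such crossbars in $\mathbb Z^d$.

### A. From Crossbars to Excess Entropy

**Theorem 3.** *Suppose that $G$ has crossbars of load $\kappa$ for which $N/e(T)$ is arbitrarily large. Then every sofic subshift $W\subseteq X_\kappa$ with $\pi_\kappa(W)=Y_\kappa$ satisfies*

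$$
h(W)>h(Y_\kappa).
$$

The proof rests on three lemmas. The first two describe a family of interchangeable patterns in $Y_\kappa$, and the third counts their preimages in $W$.

Write $Y=Y_\kappa$, fix a sofic subcover $W$, and let

$$
\widehat W=\{(x,\pi_\kappa(x)):x\in W\}.
$$

This subshift is conjugate to $W$, so it is sofic and has entropy $h(W)$. Fix a presentation of $\widehat W$, say of size $q$. Each symbol of this presentation determines both the color and the $Y$-symbol at its site.

Choose a crossbar with $N\ge 2e(T)\log q+4$ and $N$ even, discarding a crossing if necessary. Let $\mathcal M$ be the family of all subsets of $[N]$ of size $N/2$, and set

$$
M=|\mathcal M|,\qquad P=q^{e(T)},\qquad m=M-1,\qquad E=mM.
$$

Thus $E$ is the number of pairs $(a,b)\in\mathcal M^2$ with $a\ne b$. By our choice of $N$,

$$
M\ge2^{N/2}\ge4P. \tag{2}
$$

Let $F$ be a finite connected set containing $T$ and all the wires. Choose disjoint translates $F_j=g_jF$ for $j\in[m]$. We call these *frames*; each carries a copy of the crossbar. Let $B$ be a finite connected set containing all the frames, and let $B^+=B\cup BS$. Fix a rooted spanning tree of each frame, and also one of $B$.

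We interpret the color of a site $v\in B$ as follows. Each wire through $v$ is assigned a different one of the first $\kappa$ bits, called the *value* of that wire at $v$. The last two bits are denoted $\alpha_v$ and $\beta_v$. A coloring has a *hit* at $g_ju'_p$ if both wires of crossing $p$ in frame $j$ have value $1$ at that site. No other site can have a hit. Note that a hit depends only on the color of the site itself.

Given $(a_j,b_j)\in\mathcal M^2$ for all $j\in[m]$, we define a pattern of checks on $B^+$. On $B^+\setminus B$, it is $\top$. At $v\in B$, it is the check that imposes the following conditions.

- **C1.** Each wire through $v$ has the same value at $v$ as at every neighbor of $v$ in that wire.
- **C2.** If $v=g_ju_p$ with $p\notin a_j$, or $v=g_ju'_p$ with $p\in b_j$, then the two wires of crossing $p$ do not both have value $1$ at $v$.
- **C3.** If $v\in F_j$, then $\alpha_v=1$ exactly when there is a hit at $v$, or $\alpha_w=1$ for some child $w$ of $v$ in the tree of $F_j$.
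- **C4.** As integers, $\beta_v=\mu_v+\sum_w\beta_w$, where $w$ ranges over the children of $v$ in the tree of $B$. Here $\mu_v=1-\alpha_v$ if $v$ is the root of a frame, and $\mu_v=0$ otherwise.

All these conditions involve only colors of sites in $B$.

**Lemma 4.** *The patterns defined above have the following properties.*

- **P1.** *The pattern determines all the pairs $(a_j,b_j)$.*
- **P2.** *In any satisfying coloring, a frame with $a_j=b_j$ has no hit, and at most one frame has no hit.*
- **P3.** *If $a_j=b_j$ for at most one $j$, then a satisfying coloring exists.*

*Proof.* Let $v$ be $g_ju_p$ or $g_ju'_p$. Conditions C1, C3, and C4 at $v$ can be met with all wire values equal to $1$: set $\alpha=\beta=0$ at the neighbors of $v$, and let C3 and C4 dictate $\alpha_v$ and $\beta_v$. Hence the check at $v$ allows both wires of crossing $p$ to have value $1$ exactly when C2 does not apply. This tells us whether $p\in a_j$, respectively whether $p\in b_j$, and proves P1.

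In a satisfying coloring, each wire has a constant value, by C1. A hit at $g_ju'_p$ therefore forces $p\in a_j\setminus b_j$, by C2. By C3, the bit $\alpha$ at the root of a frame records whether that frame has a hit. By C4, the bit $\beta$ at the root of $B$ equals the number of frames with no hit. This proves P2.

For P3, observe that $a_j\neq b_j$ implies $a_j\setminus b_j\ne\varnothing$, since the two sets have the same size. In each such frame, choose $p\in a_j\setminus b_j$ and give its two wires the value $1$. Give all other wires the value $0$. Then C1 holds, and C2 holds because no other crossing has the same pair of wires. Now define $\alpha$ and $\beta$ from the leaves upward by C3 and C4. At most one frame has no hit, so every $\beta_v$ lies in $\{0,1\}$. ∎

We call the pattern a *block* if $a_j=b_j$ for at most one $j$. By P1, the number of blocks is

$$
E^m+mME^{m-1}=2E^m. \tag{3}
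$$

**Lemma 5.** *If a point of $Y$ is overwritten on $gB^+$ by the translate of a block, the result is again a point of $Y$.*

*Proof.* On $gB$, use a coloring that satisfies the block, which exists by P3. Elsewhere, use a coloring that satisfies the original point. The checks on $gB$ involve only colors in $gB$, and those on $gB^+\setminus gB$ are trivial. The remaining checks involve no color in $gB$. ∎

Now let $\Lambda=\Lambda_n$ with $n$ large. By (1), at least $|\Lambda|/2$ elements $g$ satisfy $gB^+\subseteq\Lambda$. For each $g$, there are at most $|B^+|^2$ elements $g'$ such that $g'B^+$ meets $gB^+$. We can thus choose $K$ disjoint translates of $B^+$ inside $\Lambda$, called *cells*, with

$$
K\ge\frac{|\Lambda|}{2|B^+|^2}. \tag{4}
$$

For $y\in Y(\Lambda)$, let $J(y)$ be the set of cells on which $y$ is a block. Call two patterns *equivalent* if they have the same set $J$ and agree outside the cells in $J$. By Lemma 5 and (3), a class with $|J|=k$ has exactly $(2E^m)^k$ members.

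**Lemma 6.** *For each class with $|J|=k$, at least $(4E^m)^k$ patterns of $\widehat W(\Lambda)$ have their $Y$-component in this class.*

*Proof.* A *context* $\gamma$ specifies, in each cell of $J$, one *exempt* frame together with an unequal pair for each of the other $m-1$ frames. There are $(mE^{m-1})^k$ contexts. For $\mathbf a,\mathbf b\in\mathcal M^J$, let $y(\gamma,\mathbf a,\mathbf b)$ be the member of the class that follows $\gamma$ and has the pairs given by $\mathbf a$ and $\mathbf b$ in its exempt frames.

Fix $\gamma$. Since $\pi_\kappa(W)=Y$, we can choose, for each $\mathbf a$, a point $z(\gamma,\mathbf a)$ of the presentation whose $Y$-component on $\Lambda$ is $y(\gamma,\mathbf a,\mathbf a)$. Let $T_\gamma$ be the union of the $k$ copies of $T$ in the exempt frames. Then $|\partial T_\gamma|\le k\,e(T)$, so these $M^k$ points have at most $P^k$ different restrictions to $\partial T_\gamma$. By the Cauchy–Schwarz inequality, there are at least $M^{2k}/P^k$ ordered pairs $(\mathbf a,\mathbf b)$ for which $z(\gamma,\mathbf a)$ and $z(\gamma,\mathbf b)$ agree on $\partial T_\gamma$.

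For each such pair, take $z(\gamma,\mathbf a)$ on $T_\gamma$ and $z(\gamma,\mathbf b)$ elsewhere. By Lemma 1, this is a point of the presentation. Let $w(\gamma,\mathbf a,\mathbf b)\in\widehat W(\Lambda)$ be the pattern that it produces.

**Claim 1:** *The $Y$-component of $w(\gamma,\mathbf a,\mathbf b)$ is $y(\gamma,\mathbf a,\mathbf b)$.* In an exempt frame, the first member of the pair affects only the checks at the copies of the sites $u_p$, which lie in $T_\gamma$. The second member affects only the checks at the copies of the sites $u'_p$, which lie outside $T_\gamma$. All other checks are fixed by $\gamma$ and the class.

**Claim 2:** *The pattern $w(\gamma,\mathbf a,\mathbf b)$ determines $\gamma$, $\mathbf a$, and $\mathbf b$.* In the cells of $J$, every site at which a hit can occur lies outside $T_\gamma$. The hits are therefore those of the coloring in $z(\gamma,\mathbf b)$, which satisfies $y(\gamma,\mathbf b,\mathbf b)$. By P2, the exempt frame is the only frame of its cell with no hit. Thus the coloring identifies all the exempt frames. By Claim 1 and P1, the $Y$-component then gives the rest of $\gamma$, as well as $\mathbf a$ and $\mathbf b$.

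By the two claims and (2), the number of distinct patterns we have produced is at least

$$
\bigl(mE^{m-1}\bigr)^k\Bigl(\frac{M^2}{P}\Bigr)^k=\Bigl(E^m\,\frac MP\Bigr)^k\ge(4E^m)^k. \qquad ∎
$$

*Proof of Theorem 3.* Summing the bound of Lemma 6 over all classes gives

$$
|\widehat W(\Lambda)|\ge\sum_{y\in Y(\Lambda)}2^{|J(y)|}. \tag{5}
$$

Let $\delta=|\mathcal R|^{-|B^+|}$. By Lemma 5, overwriting a given cell with a fixed block maps $Y(\Lambda)$ into itself, and this map is at most $(1/\delta)$-to-one. Hence the cell belongs to $J(y)$ for at least a fraction $\delta$ of all $y\in Y(\Lambda)$. The average of $|J(y)|$ is therefore at least $\delta K$. By (5) and convexity,

$$
|\widehat W(\Lambda)|\ge2^{\delta K}\,|Y(\Lambda)|.
$$

Using (4) and letting $n\to\infty$, we conclude that

$$
h(W)\ge h(Y)+\frac{\delta}{2|B^+|^2}. \qquad ∎
$$

Observe that this gap depends on $W$ only through the size $q$ of a presentation of $\widehat W$.

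### B. Crossbars in $\mathbb Z^d$

We can now answer the Problem.

**Theorem 7.** *Let $G=\mathbb Z^d$ with $d\ge2$. The checking map $\pi_2$, from the full shift $X_2$ onto the sofic shift $Y_2$, has no sofic subcover of entropy $h(Y_2)$.*

*Proof.* Write the sites of $[n]^d$ as $(i,j,t)$, with $i,j\in[n]$ and $t\in[n]^{d-2}$. For each $i$ and $t$, take the wire

$$
Z_{i,t}=\{(i,j,t):j\in[n]\}\cup\{(j,i,t):j\in[n]\}.
$$

This is a row together with a column, so it is connected. Each site lies in at most two wires.

Let $T=\{(i,j,t)\in[n]^d:i<j\}$. For each $(i,j,t)\in T$, take a crossing $p$ with wires $Z_{i,t}$ and $Z_{j,t}$, and with sites $u_p=(i,j,t)$ and $u'_p=(j,i,t)$. This is a crossbar of load $2$ with $N=n^{d-1}(n-1)/2$ crossings.

Every axis-parallel line meets $T$ in an interval, and at most $n^{d-1}$ lines in each direction meet it at all. Hence $e(T)\le2dn^{d-1}$, so that $N/e(T)\ge(n-1)/(4d)$. The result now follows from Theorem 3. ∎

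In view of Proposition 2, the entropies of the sofic subcovers of $\pi_2$ have infimum $h(Y_2)$, and this infimum is not attained. It *is* attained by a subcover with a decidable set of forbidden patterns, so the obstruction is not one of computability.

## IV. Subcovers over Amenable Groups

A general group has no rows and columns from which to build a crossbar. Nevertheless, the conclusion of Theorem 7 persists unless the group is a finite extension of $\mathbb Z$.

**Theorem 8.** *For an infinite, finitely generated, amenable group $G$, the following are equivalent.*

1. *$G$ is virtually cyclic.*
2. *Every factor map $X\to Y$ between sofic $G$-shifts has a sofic subcover of entropy $h(Y)$.*
3. *Every factor map $X\to Y$, where $X$ is a full $G$-shift, has a sofic subcover of entropy $h(Y)$.*

It is clear that 2 implies 3. Lemma 9 below shows that 1 implies 2. Lemma 10, combined with Theorem 3, shows that 3 implies 1.

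### A. Virtually Cyclic Groups

**Lemma 9.** *If $G$ is infinite and virtually cyclic, then every factor map $\pi:X\to Y$ between sofic $G$-shifts has a sofic subcover of entropy $h(Y)$.*

*Proof.* Let $H\cong\mathbb Z$ be a normal subgroup of finite index, with transversal $C$. Grouping the sites into the sets $hC$, for $h\in H$, turns each $G$-shift into an $H$-shift. This multiplies entropy by $|C|$, and takes SFTs to SFTs and sofic shifts to sofic shifts.

Take an SFT cover of $X$ over $H$, and apply Proposition 2, with $d=1$, to its composition with $\pi$. The image in $X$ of the resulting subcover is a sofic $H$-shift $W_0$ that maps onto $Y$ and has the same $H$-entropy as $Y$. Set

$$
W=\bigcup_{g\in C}g\cdot W_0.
$$

This is a $G$-invariant subcover. Each $g\cdot W_0$ is conjugate, as an $H$-shift, to $W_0$ or to its reversal. Hence $W$ is sofic over $H$, and $h(W)=h(Y)$.

It remains to see that $W$ is sofic over $G$. Write $W=\phi(Z)$, where $Z$ is a set of configurations on $G$ defined by $H$-invariant local rules, and $\phi$ is an $H$-equivariant local map. For $g\in G$, define $\xi^g\in(G/H)^G$ by $\xi^g_v=v^{-1}gH$. These configurations form the SFT with rules $\xi_{vs}=s^{-1}\xi_v$. The set

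$$
\{(\xi^g,\,g\cdot z):g\in G,\ z\in Z\}
$$

is a $G$-SFT, because $\xi^g_v$ determines which rule of $Z$ applies at $v$. For the same reason, $(\xi^g,g\cdot z)\mapsto g\cdot\phi(z)$ is a well-defined sliding-block code. Its image is $W$. ∎

### B. Groups That Are Not Virtually Cyclic

We need two known facts about a finitely generated amenable group $G$ that is not virtually cyclic.

- **F1.** Removing finitely many sites from the Cayley graph leaves exactly one infinite component. Indeed, an infinite finitely generated group has one, two, or infinitely many ends. It is virtually cyclic in the second case, and contains a nonabelian free group in the third, by Stallings' theorem [14].
- **F2.** A ball of radius $r$ has at least $r^2/2$ sites. Indeed, by the theorem of Wilkie and van den Dries [16], a group in which some sphere of radius $k\ge1$ has at most $k$ elements is virtually cyclic.

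**Lemma 10.** *If $G$ is not virtually cyclic, then it has crossbars of load $4\Delta+5$ for which $N/e(T)$ is arbitrarily large.*

*Proof.* Fix an integer $D\ge1$. We will construct a crossbar with

$$
N\ge\frac{D\,e(T)}{8\Delta+8}. \tag{6}
$$

Let $\varepsilon\in(0,1)$ be small enough that

$$
(21D^2+18^3D^3)\sqrt\varepsilon\le\frac1{4\Delta+4}. \tag{7}
$$

By amenability, there are finite nonempty sets $T$ with $e(T)\le\varepsilon|T|$. Choose one for which $e(T)$ is least, and set $\lambda=e(T)/|T|$, so that $0<\lambda\le\varepsilon$. The set $T$ is connected, since otherwise one of its components would be a better choice. Moreover,

$$
e(U)\ge\lambda\,|U\cap T|\qquad\text{for all finite }U\subset G. \tag{8}
$$

Indeed, a set violating (8) would have both $e(U)<\varepsilon|U|$ and $e(U)<e(T)$. Now set

$$
\ell=\lceil1/\lambda\rceil,\qquad r=\bigl\lceil\sqrt{2/\lambda}\,\bigr\rceil,\qquad L=5rD.
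$$

Then $\ell\le2/\lambda$, $r\le3/\sqrt\lambda$, and $L+1\le18D/\sqrt\lambda$. By F2, a ball of radius $r$ has at least $1/\lambda$ sites.

The construction has four steps. The first two produce families of connected sets that cross often inside $T$. The last two extend these sets so that they cross again outside $T$.

**Step 1: Clusters.** Call $v\in T$ *deep* if at least half of the ball of radius $r$ about $v$ lies in $T$. Summing (1) over all $g$ of length at most $r$, we find that at most $2r\,e(T)$ sites of $T$ are not deep.

Choose a maximal set of deep sites at mutual distances greater than $2r$. Call them *centers*, and order them. Assign each site within distance $2r$ of some center to its nearest center, taking the earliest in case of a tie. The sites assigned to one center form a *cluster*.

Each cluster is connected, since it contains every geodesic from one of its sites to its center. Any two of its sites are within distance $4r$. It contains the ball of radius $r$ about its center, and hence at least $1/(2\lambda)$ sites of $T$. The clusters are disjoint, and by maximality they cover all deep sites.

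**Step 2: Pieces and segments.** Fix a geodesic path $1=t_0,t_1,\dots,t_L$. The *segment* starting at $g$ is $\{gt_0,\dots,gt_L\}$, and its *marks* are the sites $gt_{5ri}$ for $i\in[D]$. Call $g\in T$ *good* if all these marks are deep. In that case they lie in $T$ and in $D$ different clusters. By (1) and Step 1, the number of sites of $T$ that are not good is at most

$$
D(L+2r)\,e(T)\le7D^2r\,e(T). \tag{9}
$$

Take a rooted spanning tree of $T$. As long as at least $\ell$ sites remain, remove a smallest subtree that consists of a site with all its remaining descendants and has at least $\ell$ sites. Call the removed sets *pieces*. Each piece has at most $\Delta\ell$ sites, and there is at least one piece because $|T|\ge1/\lambda$. The number of pieces is therefore at least

$$
\frac{|T|}{(\Delta+1)\ell}\ge\frac{e(T)}{2\Delta+2},
$$

and at most $|T|/\ell\le e(T)$.

In each piece, choose a starting site uniformly and independently, and attach the segment that starts there. Discard the piece if its starting site is not good, or if some site of its segment lies on the segments of two other pieces.

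Any given site is chosen with probability at most $\lambda$. By (9), the expected number of pieces discarded for the first reason is at most $7D^2r\lambda\,e(T)$. A given site lies on the segments starting at only $L+1$ elements of $G$. Hence the probabilities that it is covered by the segments of the various pieces sum to at most $(L+1)\lambda$. By independence, each piece is discarded for the second reason with probability at most $(L+1)^3\lambda^2$. The expected number of discarded pieces is thus at most

$$
\bigl(7D^2r\lambda+(L+1)^3\lambda^2\bigr)\,e(T)\le\frac{e(T)}{4\Delta+4},
$$

by (7). Fix an outcome in which at least $e(T)/(4\Delta+4)$ pieces survive. No site lies on more than two surviving segments.

**Step 3: Rays.** Let $\mathcal F$ be the family consisting of the clusters and the surviving pieces. Each member has at least $1/(2\lambda)$ sites in $T$, and each site lies in at most two members. If a finite set $U$ contains $k$ members, then $|U\cap T|\ge k/(4\lambda)$, and (8) gives

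$$
4\,e(U)\ge k. \tag{10}
$$

Take a ball $\Omega$ containing all members of $\mathcal F$, and form the following network. A source is joined, with capacity $1$, to one new node for each member. That node is joined, with infinite capacity, to every site of the member. Each edge of the Cayley graph that meets $\Omega$ has capacity $4$, and the sites outside $\Omega$ are merged into a sink.

Consider a cut of finite capacity that has $k$ of the new nodes and a set $U$ of sites on the source side. Then $U$ contains the corresponding $k$ members. By (10), the capacity of the cut is

$$
|\mathcal F|-k+4e(U)\ge|\mathcal F|.
$$

The integral max-flow min-cut theorem [10] now gives a simple path from each member to the complement of $\Omega$, with no edge used by more than four paths. Let $\Omega$ grow, and pass to a subsequence along which every initial part of each path stabilizes. We obtain an infinite simple path, or *ray*, starting in each member of $\mathcal F$. Each edge lies on at most four rays, so each site lies on at most $4\Delta$ rays.

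**Step 4: Crossings.** Each mark of a surviving segment gives a pair (piece, cluster), where the cluster is the one containing the mark. These pairs are all different, and each site is a mark of at most two surviving segments. Keeping one pair for each marked site leaves $N$ pairs, where $N$ satisfies (6). These are our crossings. For each crossing $p$, let $u_p\in T$ be its mark.

Now treat the crossings one at a time. Remove from the Cayley graph the set $T$ and all previously chosen connecting paths. By F1, the rays of the piece and of the cluster of $p$ both have tails in the unique infinite component of what remains. In this component, choose a *connecting path* from the first ray to the second, and let $u'_p$ be its last site. The sites $u'_p$ are distinct and lie outside $T$.

Finally, truncate each ray to a finite initial part that retains the ends of the connecting paths attached to it. The wire of a cluster is the cluster together with its ray. The wire of a surviving piece is the piece together with its segment, its ray, and its connecting paths. All wires are finite and connected, and both $u_p$ and $u'_p$ lie in the two wires of crossing $p$. A site lies in at most one cluster, one piece, two segments, $4\Delta$ rays, and one connecting path. The load is therefore at most $4\Delta+5$. ∎

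This completes the proof of Theorem 8.

## V. Summary

We have shown that the equal-entropy subcover problem has a negative answer over $\mathbb Z^d$ for every $d\ge2$. The counterexample is a sliding-block code on a full shift. Its sofic subcovers come arbitrarily close to the entropy of the image, but never reach it. The same construction works over every finitely generated amenable group that is not virtually cyclic, while over infinite virtually cyclic groups a sofic subcover of equal entropy always exists.

Our argument uses an image of positive entropy whose legality cannot be verified locally without hidden labels. It leaves open the special cases in which $Y$ is required to have zero entropy or to be of finite type. We have also not treated groups that are not finitely generated.
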